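\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}

\begin{document}
\title{Complete stability diagrams and the direction of Hopf bifurcation for synchronized layered steady states in membrane-coupled delayed RD systems}
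\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delayed exchange between two reacting media can destabilize a pair of identical transition layers. For six configurations of discrete and distributed delay, Wu and Yi [arXiv:2610.39304] gave sufficient conditions for stability and for Hopf bifurcation, assuming that the relaxation parameter $\alpha$ exceeds a constant $\alpha_0$. In this paper we give a necessary and sufficient condition for linear stability in all six configurations. It covers every $\alpha>0$, all coupling strengths and all delays, and the required smallness of the layer width does not depend on the delay. The proof rests on a convexity property of the singular limit eigenvalue problem (SLEP), which allows each mode at most two crossing frequencies. We also compute the singular limit of the first Lyapunov coefficient. For $\alpha\ge\alpha_0$, in-phase breathers arising at a simple first crossing are always supercritical, whereas anti-phase breathers can be subcritical. As applications, we obtain arbitrarily many stability windows and primary Hopf--Hopf points, and we determine which configurations can stabilize layers that oscillate when uncoupled.
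\end{abstract}

\section{Introduction}
Since the work of Turing \cite{Tu}, reaction-diffusion (RD) systems have been a basic model of spatial pattern. Patterns with sharp interfaces arise in the activator-inhibitor system
\begin{equation}\label{single}
\alpha u_t=\ep u_{xx}+\ep^{-1}f(u,v),\qquad v_t=dv_{xx}+g(u,v),\qquad x\in(0,1),
\end{equation}
where $0<\ep\ll1$. Neumann boundary conditions are imposed throughout. Mimura, Tabata and Hosono \cite{MTH} constructed a steady state $U^\ep=(u^\ep,v^\ep)$ with one internal layer. Nishiura and Fujii \cite{NF} introduced the SLEP method to prove its stability. Nishiura and Mimura \cite{NM} showed that the layer starts to oscillate when $\alpha$ falls below a critical value, whose limit as $\ep\to0$ we denote by $\alpha_c$.

Two copies of \eqref{single} joined by a membrane were studied by Takaishi, Mimura and Nishiura \cite{TMN} and by Wu and Yi \cite{WY2}. Wu and Yi included a delay in the exchange, first for Lengyel--Epstein kinetics \cite{WY1} and then for the general system \cite{WY3}
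\begin{equation}\label{sys}
\begin{cases}
\alpha\pa_tu_i=\ep\pa_x^2u_i+\ep^{-1}f(u_i,v_i)+k_1\big(L_1[u_j]-L_2[u_i]\big),\\
\pa_tv_i=d\pa_x^2v_i+g(u_i,v_i)+k_2(v_j-v_i),
\end{cases}\qquad\{i,j\}=\{1,2\},
\end{equation}
with $k_1,k_2>0$. Let $L$ be either the discrete delay $L[u](t)=u(t-\tau)$ or the distributed delay $L[u](t)=\int_0^\infty e^{-t'}u(t-\tau t')\,dt'$. The six configurations are:
\begin{center}
\begin{tabular}{lccc}\toprule
$(L_1,L_2)$&fully delayed $(L,L)$&cross-delayed $(L,I)$&self-delayed $(I,L)$\\\midrule
discrete&Case 1&Case 2&Case 3\\
distributed&Case 4&Case 5&Case 6\\\bottomrule
\end{tabular}
\end{center}
The pair $(U^\ep,U^\ep)$ is the \textbf{synchronized layered steady state}. A bifurcating periodic solution is an \textbf{in-phase breather} if its two halves coincide, and an \textbf{anti-phase breather} if they differ by a shift of half a period. We call the steady state \textbf{stable} if it has no eigenvalue with $\re\la\ge0$.

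The main result of \cite{WY3} (Theorems 3.26 and 3.27) assumes $\alpha>\alpha_0$, where $\alpha_0>\alpha_c$. It gives a region of Turing instability in the $(k_1,k_2)$ plane, sufficient regions for stability at each fixed $\tau$, and sufficient regions for a transversal Hopf crossing. Between these regions, transversality is checked there only numerically. Stability beyond a neighborhood of the first critical delay, the direction of bifurcation, and the existence of Hopf--Hopf points are left undecided. We know of no later work on these questions.

Our results are as follows.
\begin{enumerate}
\item \textbf{An exact stability criterion} (Theorem \ref{main}). For all $\alpha,k_1,k_2>0$ and small $\ep$, we determine the set of all stable delays in each of Cases 1--6. It is an explicit finite union of intervals. One bound on $\ep$ serves for all $\tau\ge0$.
\item \textbf{Sharp Hopf regions} (Theorem \ref{first} and Corollary \ref{sharp}). The first crossing is transversal except at the threshold itself. The sign of one number per mode separates delay-independent stability from Hopf bifurcation. This closes the gaps in the diagrams of \cite{WY3}.
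\item \textbf{Stability of the breathers} (Theorem \ref{direction} and Corollary \ref{signs}). The direction of bifurcation is given by an explicit formula. For $\alpha\ge\alpha_0$, a simple primary in-phase bifurcation is always supercritical. For large $k_1$, the anti-phase bifurcation is supercritical in Cases 1 and 2 but subcritical in Case 4.
\item \textbf{Further effects of the delay} (Theorems \ref{windows} and \ref{death}). Stability can be regained arbitrarily many times, and both modes can become critical at the same first delay. Cross-delayed coupling can stabilize the layers for every $\alpha<\alpha_c$, while Cases 1, 4 and 6 never do so.
\end{enumerate}

Several of our tools are classical. Reading the crossing direction from a modulus function goes back to \cite{CG,CD}, and counting roots by the argument principle is standard \cite{St}. The splitting into two modes and the limiting characteristic equations come from \cite{TMN,WY3}. Our convexity lemma extends \cite[Lemma 3.6]{WY3}, which concerns circles centered at the origin and $\alpha>\alpha_0$. The use of the layer position as a coordinate is familiar from \cite{CP}, and delay equations for the positions of coupled patterns were derived formally for neural fields in \cite{Ki}. Stabilization by delayed coupling is the counterpart of amplitude death in coupled oscillators \cite{At,RSJ}.

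Section 2 recalls the known facts that we use. Section 3 contains the main results, and Section 4 applies them to FitzHugh--Nagumo kinetics. Section 5 discusses what remains open. The Lyapunov coefficient is computed in the Appendix.

\section{Preliminaries: the layered steady state and the SLEP function}
\subsection{The uncoupled subsystem}
We assume hypotheses $(H_1)$--$(H_6)$ of \cite{WY3}, which are as follows. The functions $f,g$ are smooth, and $\{f=0\}$ is S-shaped with branches $h_-(v)<h_0(v)<h_+(v)$. The function $J(v)=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$ has a zero $v^*$ with $J'(v^*)<0$. The nullclines cross transversally at one or three points. An equilibrium on $h_-$ has $v<v^*$, and one on $h_+$ has $v>v^*$. On the arc of $h_\pm$ from $v^*$ up to, but excluding, that equilibrium (or the fold, if there is none),
\[
f_u<0,\qquad\pm g>0,\qquad g_v\le0,\qquad f_ug_v-f_vg_u>0.
\]
We fix $d$ in the range where $U^\ep$ exists.

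Let $\tilde u$ be an increasing solution of $\tilde u''+f(\tilde u,v^*)=0$ joining $h_\pm(v^*)$, and let $\kappa=\|\tilde u'\|_{L^2(\mathbb R)}^{-1}$. Write $f_u^\ep=f_u(U^\ep)$, and so on, and put $\cB=\ep^2\pa_x^2+f_u^\ep$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $H^{-1}$ is the dual of $H^1(0,1)$.

\begin{lemma}[\cite{MTH,NF,NM}]\label{known}
The following hold as $\ep\to0$.
\begin{enumerate}
\item The values of $U^\ep$ stay in a compact set. Moreover $v^\ep\to v^\star$ uniformly, and $u^\ep\to u^\star$ locally uniformly away from a point $x^*\in(0,1)$. Here $dv^\star_{xx}+g(u^\star,v^\star)=0$, and $u^\star=h_\pm(v^\star)$ for $\pm(x-x^*)>0$.
\item There are $x_\ep\to x^*$ and $c_0,C_0>0$ such that $u^\ep(x_\ep+\ep y)\to\tilde u(y)$ in $C^2_{\rm loc}$, and $f_u^\ep\le-c_0$ for $|x-x_\ep|\ge C_0\ep$.
\item The principal eigenvalue of $\cB$ is $\ep\rho_\ep$, where $\rho_\ep\to\rho:=-\kappa^2J'(v^*)v_x^\star(x^*)>0$. The other eigenvalues lie below a negative constant. Let $\varphi_0^\ep>0$ be the normalized principal eigenfunction and $e_0=\varphi_0^\ep/\sqrt\ep$. Then $\ep e_0(x_\ep+\ep y)\to\kappa\tilde u'(y)$ locally uniformly.
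\item Let $\cR(\mu)$ be the orthogonal projection onto $e_0^\perp$ followed by $(\cB-\ep\mu)^{-1}$. Then $\cR(0)(f_v^\ep h)\to f_v^\star h/f_u^\star$ in $L^2$ for every $h\in L^\infty$.
\item In $H^{-1}$ we have $e_1:=-f_v^\ep e_0\to c_1\delta_{x^*}$ and $e_2:=g_u^\ep e_0\to c_2\delta_{x^*}$, where $c_1=-\kappa J'(v^*)>0$ and $c_2=\kappa\{g(h_+(v^*),v^*)-g(h_-(v^*),v^*)\}>0$.
\end{enumerate}
\end{lemma}

Let $V=-g_v^\star+g_u^\star f_v^\star/f_u^\star>0$, and let $(\gamma_n,\psi_n)$, $n\ge0$, be the orthonormal Neumann eigenpairs of $-d\pa_x^2+V$. The SLEP function is
\[
G(\zeta)=\sum_{n\ge0}\frac{b_n}{\gamma_n+\zeta},\qquad b_n=c_1c_2\psi_n(x^*)^2.
\]
Infinitely many $b_n$ are positive, because $\delta_{x^*}\notin L^2$. It is known that $\eta:=G(0)-\rho>0$ \cite{NF,NM}. For $K,s\ge0$ put $a_n=\gamma_n+2K$ and
\[
X_K(s)=\sum\frac{b_na_n}{a_n^2+s},\qquad Y_K(s)=\sum\frac{b_n}{a_n^2+s},\qquad P_K=-X_K'>0,\qquad Q_K=-Y_K'>0.
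\]
Thus $G(2K+i\om)=X_K(\om^2)-i\om Y_K(\om^2)$. We usually omit the index $K$. Define $\om_0>0$ by $X_0(\om_0^2)=\rho$, and set
\[
\alpha_c=Y_0(\om_0^2)<\alpha_0=Y_0(0),\qquad\xi(k_2)=\tfrac12\big(\rho-G(2k_2)\big).
\]
The function $\xi$ increases from $-\eta/2$ to $\rho/2$. Its zero is denoted by $k_2^*$.

\subsection{Hopf bifurcation at fixed $\ep$}
We use the Hopf theorem in the following form. See \cite[Chapter 6]{Wu} and \cite{Fa} for discrete delay. For distributed delay one adjoins $L[u_i]$ as unknowns and applies \cite{CR}.

\begin{theorem}\label{hopf}
Suppose that at $\tau=\tau^\ep>0$ the only eigenvalues with $\re\la\ge0$ are a simple pair $\pm i\om^\ep\ne0$, and that $\re\la'(\tau^\ep)\ne0$. Then the small periodic solutions with frequency near $\om^\ep$ form one branch, up to time shifts. The branch is tangent to the critical eigenspace and is smooth in $(\delta,t,x)$, where $\delta$ is the amplitude. Along it,
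\[
\tau=\tau^\ep+\tau_2\delta^2+O(\delta^3),\qquad\om=\om^\ep+\om_2\delta^2+O(\delta^3).
\]
The solutions are orbitally asymptotically stable if $\tau_2\re\la'(\tau^\ep)>0$ (supercritical case), and unstable if $\tau_2\re\la'(\tau^\ep)<0$ (subcritical case).
\end{theorem}

Exchanging the two media is an involution that preserves the branch, so it acts as a time shift by zero or half a period. Hence a symmetric eigenfunction gives in-phase breathers and an asymmetric one gives anti-phase breathers \cite[Corollary 3.4]{WY3}.

\section{The delayed system: stability and bifurcation for all parameters}
We treat the six cases together. The triple $(\alpha,k_1,k_2)$ ranges over an arbitrary compact subset of $(0,\infty)^3$. ``Small $\ep$'' means $\ep<\ep_0$, where $\ep_0$ may depend on this set but not on $\tau$.

\medskip\noindent\textbf{Step 1 (The two modes).}
Let $\theta(y)=e^{-y}$ in Cases 1--3 and $\theta(y)=(1+y)^{-1}$ in Cases 4--6. The linearization splits into a symmetric mode $\sigma=s$, with $K=0$, and an asymmetric mode $\sigma=a$, with $K=k_2$. The eigenvalue problem of each mode is
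\begin{equation}\label{lin}
(\cB-\ep\mu)w+f_v^\ep z=N_1,\qquad dz''+g_u^\ep w+(g_v^\ep-\zeta)z=N_2,
\end{equation}
with $N_1=N_2=0$, $\mu=\alpha\la-k_1m_\sigma(\tau\la)$ and $\zeta=\la+2K$. Here
\[
(m_s,m_a)=(0,-2\theta),\qquad(\theta-1,-1-\theta),\qquad(1-\theta,-1-\theta)
\]
for fully, cross- and self-delayed coupling, respectively. The forcing terms $N_1,N_2$ are needed in the Appendix.

\medskip\noindent\textbf{Step 2 (An exact scalar equation).}
Let $T=-d\pa_x^2+\zeta-g_v^\ep+g_u^\ep\cR f_v^\ep:H^1\to H^{-1}$, where $\cR=\cR(\mu)$, and let $A=\ep\langle e_0,w\rangle$. Whenever $\cR$ and $T^{-1}$ exist, projection onto $e_0$ and $e_0^\perp$ shows that \eqref{lin} is equivalent to
\begin{gather}
w=Ae_0+\cR(N_1-f_v^\ep z),\qquad z=T^{-1}(Ae_2+g_u^\ep\cR N_1-N_2),\label{elim}\\
\big[\rho_\ep-\mu-\langle e_1,T^{-1}e_2\rangle\big]A=\langle e_0,N_1\rangle+\langle e_1,T^{-1}(g_u^\ep\cR N_1-N_2)\rangle.\label{schur}
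\end{gather}
This is the elimination of \cite{NF,NM}. The delay enters only through $\mu$, and we exploit this by solving for $\mu$.

\begin{proposition}\label{reduce}
For small $\ep$ there is a holomorphic function $G^\ep$ on $\Pi=\{\re\zeta>-\gamma_0/2\}$ with the following properties. It is real on the real axis, it does not depend on $\alpha,k_1,k_2,\tau$, and $G^\ep\to G$ uniformly on $\Pi$. For every $\tau\ge0$, the eigenvalues of mode $\sigma$ with $\re\la\ge0$ are, with multiplicity, the zeros of
\begin{equation}\label{char}
\Delta_\sigma(\la,\tau)=D(\la)-k_1m_\sigma(\tau\la),\qquad D(\la)=\alpha\la-\rho+G^\ep(\la+2K).
\end{equation}
\end{proposition}
\begin{proof}
Let $\la$ be an eigenvalue with $\re\la\ge0$. Since $|m_\sigma|\le2$, we have $\re\mu\ge-2k_1$. So $\cR(\mu)$ is uniformly bounded on $L^2$, and
\[
|\langle Tz,\bar z\rangle|\ge2^{-1/2}\big(d\|z'\|_2^2+|\zeta|\|z\|_2^2\big)-C\|z\|_2^2.
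\]
If $|\zeta|$ exceeds a fixed constant, then $T^{-1}$ is uniformly bounded, and \eqref{schur} bounds $\mu$. Otherwise $|\la|\le|\zeta|$ is bounded, and again so is $\mu$. Hence $|\mu|<M$, with $M$ independent of $\ep$ and $\tau$. We take $M>\rho+2G(0)+1$.

By Lemma \ref{known}, $-g_v^\ep+g_u^\ep\cR(0)f_v^\ep\to V$ strongly on $L^2$. Since $H^1\subset L^2$ is compact, the convergence holds in norm from $H^1$ to $L^2$. Also $\|\cR(\mu)-\cR(0)\|\le C\ep$ for $|\mu|\le M$, and $(-d\pa_x^2+V+\zeta)^{-1}:H^{-1}\to H^1$ is uniformly bounded on $\Pi$. By a Neumann series, $T^{-1}$ exists and converges to this operator, uniformly on $\Pi\times\{|\mu|\le M\}$. Therefore $\langle e_1,T^{-1}e_2\rangle\to G(\zeta)$ uniformly there.

We have $|G|\le2G(0)$ on $\Pi$. By Rouch\'e's theorem, the bracket in \eqref{schur} has exactly one zero in $|\mu|<M$, and it is simple. Call it $\rho-G^\ep(\zeta)$. Then $G^\ep$ is holomorphic, real for real $\zeta$, and converges uniformly to $G$. The bracket equals $\mu-\rho+G^\ep(\zeta)$ times a nonvanishing holomorphic factor. The elimination is holomorphic in $\la$, so it preserves multiplicities.
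\end{proof}

We include the limit problem by setting $G^0=G$. Zeros of \eqref{char} with $\re\la\ge0$ are uniformly bounded. Hence, at fixed $\tau$, both stability and the presence of a zero with $\re\la>0$ persist under small changes of the parameters and of $\ep$ from $0$.

\medskip\noindent\textbf{Step 3 (A common form for both delay types).}
Put
\[
\vartheta(y)=e^{-y},\quad\chi(t)=t\quad\text{(Cases 1--3)};\qquad\vartheta(y)=\frac{1-y}{1+y},\quad\chi(t)=2\arctan t\quad\text{(Cases 4--6)}.
\]
In both situations $\vartheta(it)=e^{-i\chi(t)}$. In Cases 4--6 we have $\theta=(1+\vartheta)/2$. Therefore
\[
\Delta_\sigma=E(\la)-r\vartheta(\tau\la),\qquad E=D-c,
\]
where $(c,r)/k_1$ is given by the table below.
\begin{center}
\begin{tabular}{ccccccc}\toprule
Case&1&2&3&4&5&6\\\midrule
$\sigma=s$&$(0,0)$&$(-1,1)$&$(1,-1)$&$(0,0)$&$(-\frac12,\frac12)$&$(\frac12,-\frac12)$\\[2pt]
$\sigma=a$&$(0,-2)$&$(-1,-1)$&$(-1,-1)$&$(-1,-1)$&$(-\frac32,-\frac12)$&$(-\frac32,-\frac12)$\\\bottomrule
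\end{tabular}
\end{center}
With $s=\om^2$, write
\[
E(i\om)=R(s)+i\om\beta(s),\qquad\Phi(s)=|E(i\om)|^2=R^2+s\beta^2.
\]
For $\ep=0$ we have $R=X-\rho-c$ and $\beta=\alpha-Y$. An eigenvalue $i\om$ must satisfy $\Phi(\om^2)=r^2$.

\subsection{Analysis of the SLEP problem: at most two crossing frequencies}
\begin{lemma}\label{convex}
Let $\ep=0$. For all real $\alpha,c$ and all $K,s\ge0$, we have $(\Phi'/P)'(s)>0$.
\end{lemma}
\begin{proof}
Put $I_l=\sum b_na_n^l/(a_n^2+s)^3$. Then
\[
P=I_3+sI_1,\qquad Q=I_2+sI_0,\qquad P'=-2I_1,\qquad Q'=-2I_0.
\]
For $W=s\beta^2$ we get $W'=\beta^2+2s\beta Q$ and $W''=4\beta I_2+2sQ^2$. Since $\Phi'/P=-2R+W'/P$,
\[
\tfrac12P^2(\Phi'/P)'=I_1\beta^2+2\beta(I_2P+sI_1Q)+P(P^2+sQ^2).
\]
Multiply by $I_1$ and use $I_1P=(I_2^2+sI_1^2)+(I_1I_3-I_2^2)$. The result is
\[
(I_1\beta+I_2P+sI_1Q)^2+s(I_1P-I_2Q)^2+(I_1I_3-I_2^2)(P^2+sQ^2).
\]
At least two of the $b_n$ are positive, so $I_1I_3>I_2^2$ by the Cauchy--Schwarz inequality.
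\end{proof}

\begin{lemma}\label{shape}
There is $S>0$ such that the following hold for small $\ep\ge0$ and each mode.
\begin{enumerate}
\item $R'<0<\beta'$ on $[0,S]$, and $\im E(i\om)>|r|$ for $\om\ge\sqrt S$.
\item There is $\om_*\ge0$ such that $\Phi'(\om^2)<0$ for $0\le\om<\om_*$ and $\Phi'(\om^2)>0$ for $\om>\om_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Cauchy's estimates, $G^\ep\to G$ with all derivatives, uniformly on $\re\zeta\ge0$. Thus $E(i\om)=i\alpha\om+O(1)$, the derivative $E'(i\om)$ is bounded, and $\re E'(i\om)\ge\alpha/2$ for large $\om$. It follows that $\frac d{d\om}|E(i\om)|^2=2\alpha\om\re E'(i\om)+O(1)$. Choose $S$ so that $\Phi'>0$ and $\im E>|r|$ for $s\ge S$.

The functions $R$ and $\beta$ are holomorphic in $s$ near $[0,S]$, and they converge there with all derivatives. Hence the strict inequalities $R'<0<\beta'$ and $(-\Phi'/R')'>0$ persist from $\ep=0$. So $\Phi'$ vanishes at most once, and it can change sign only from negative to positive.
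\end{proof}

Call a mode \textbf{passive} if $r=0$ or if $|E(i\om)|>|r|$ for all $\om>0$. Otherwise call it \textbf{active}. For an active mode, Lemma \ref{shape} gives
\[
\{\om\ge0:|E(i\om)|\le|r|\}=[\om_-,\om_+]\ni\om_*,\qquad\om_+>0.
\]
The mode is \textbf{tangent} if $\om_-=\om_+$.

If $E(i\om)$ is real and $\om>0$, then $\Phi'=2RR'$ with $R'<0$. Also $\Phi'(0)=2E(0)R'(0)+\beta(0)^2$. Consequently $E(i\om)$ avoids $[0,\infty)$ for $\om\ge\om_+$. If $\om_->0$, it avoids $(-\infty,0]$ for $0\le\om\le\om_-$. We may therefore define
\[
\phi_+=\arg E(i\om_+)\in(0,2\pi),\qquad\phi_-=\arg E(i\om_-)\in(-\pi,\pi),
\]
with the convention $\phi_-=0$ when $\om_-=0$. Since $\beta$ increases and $R$ decreases,
\begin{equation}\label{order}
\phi_->0\ \Longrightarrow\ \phi_+<\pi;\qquad\phi_-\le\phi_+,\ \text{strictly unless the mode is tangent}.
\end{equation}
Where $E(0)>r$ and $\min\Phi<r^2$, the numbers $\om_\pm,\phi_\pm$ are continuous in $(\alpha,k_1,k_2)$ and converge as $\ep\to0$. Finally, put
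\[
\Theta_\pm(\tau)=\phi_\pm+\chi(\om_\pm\tau),\qquad\Lambda=2\pi\mathbb Z\ \text{ if }r>0,\qquad\Lambda=\pi+2\pi\mathbb Z\ \text{ if }r<0.
\]

\subsection{Stability and Hopf bifurcations for Cases 1--6}
Let $\cS_\sigma\subset[0,\infty)$ be the set of delays at which mode $\sigma$ is stable. The steady state is stable exactly for $\tau\in\cS:=\cS_s\cap\cS_a$.

\begin{theorem}\label{main}
For every compact set of $(\alpha,k_1,k_2)\in(0,\infty)^3$ there is $\ep_0>0$ such that the following hold for $0\le\ep<\ep_0$, for each mode of Cases 1--6, and for all $\tau\ge0$.
\begin{enumerate}
\item If $E(0)\le r$, there is a real eigenvalue $\la\ge0$, so $\cS_\sigma=\varnothing$. If $E(0)<r$, there is a positive one.
\item Let $E(0)>r$ and let the mode be passive. If $E(i\om)\in(-\infty,r]$ for some $\om>0$, then $\cS_\sigma=\varnothing$. Otherwise $\cS_\sigma=[0,\infty)$.
\item Let $E(0)>r$ and let the mode be active. It has an imaginary eigenvalue exactly when $\Theta_+(\tau)$ or $\Theta_-(\tau)$ lies in $\Lambda$; the eigenvalues are then $\pm i\om_+$ or $\pm i\om_-$, respectively. At all other delays, the number of eigenvalues with positive real part is $2\,\#\big(\Lambda\cap[\Theta_-,\Theta_+]\big)$. In particular,
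\begin{equation}\label{criterion}
\tau\in\cS_\sigma\iff[\Theta_-(\tau),\Theta_+(\tau)]\cap\Lambda=\varnothing.
\end{equation}
Unless the mode is tangent, the imaginary eigenvalues are simple and cross transversally as $\tau$ increases: to the right at $\pm i\om_+$, and to the left at $\pm i\om_-$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We have $\Delta(0,\tau)=E(0)-r$, and $\Delta(\la,\tau)\to+\infty$ as $\la\to+\infty$.

From now on $\Delta(0,\tau)>0$. The function $\Delta-\alpha\la$ is bounded on $\re\la\ge0$. Suppose that $\Delta$ has no imaginary zero, and let $\Psi(\om)$ be the continuous argument of $\Delta(i\om,\tau)$ with $\Psi(0)=0$. By the argument principle, the number of zeros with $\re\la>0$ is
\begin{equation}\label{count}
N=\frac12-\frac{\Psi(\infty)}\pi.
\end{equation}

2. Take first $\tau=0$, so that $\Delta=E-r$. If $\beta>0$ on $(0,\infty)$, then $\Psi(\infty)=\pi/2$ and $N=0$. Otherwise $\beta$ changes sign once, from negative to positive, at some $s_1>0$. If $R(s_1)>r$, then again $N=0$. If $R(s_1)<r$, then $\Psi(\infty)=-3\pi/2$ and $N=2$. If $R(s_1)=r$, there is an imaginary zero. This delay-free computation is valid for every mode.

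For a passive mode, either $\Delta$ does not depend on $\tau$, or it has no imaginary zero for any $\tau$. In both situations the conclusion at $\tau=0$ holds for all $\tau$.

3. An imaginary zero requires $|E(i\om)|=|r|$, and comparing arguments gives the first assertion. If $\om_-=0$, then $r<E(0)\le|r|$. In that case $r<0$ and $\Theta_-=0\notin\Lambda$.

Assume $\Theta_\pm\notin\Lambda$, and let $\ell_\pm$ be the least element of $\Lambda$ above $\Theta_\pm$. Then $\hat\phi_\pm:=\ell_\pm-\pi-\chi(\om_\pm\tau)$ is an argument of $-r\vartheta(i\om_\pm\tau)$, and $|\hat\phi_\pm-\phi_\pm|<\pi$. If $\om_\pm>0$, the number $\Delta(i\om_\pm,\tau)=|r|(e^{i\phi_\pm}+e^{i\hat\phi_\pm})$ has argument $(\phi_\pm+\hat\phi_\pm)/2$. We follow $\Psi$ along three intervals.
\begin{itemize}
\item If $\om_->0$, then $\re(\Delta/E)>0$ on $[0,\om_-]$. So $\Psi$ stays within $\pi/2$ of the principal argument of $E$, and $\Psi(\om_-)=(\phi_-+\hat\phi_-)/2$. If $\om_-=0$, both sides of this equality are zero.
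\item On $[\om_-,\om_+]$ we have $\re\big(\Delta/(-r\vartheta)\big)>0$. So $\Psi$ stays within $\pi/2$ of $\ell_--\pi-\chi(\om\tau)$, and $\Psi(\om_+)=(\phi_++\hat\phi_+)/2+\ell_--\ell_+$.
\item On $[\om_+,\infty)$ we have $\re(\Delta/E)>0$. So $\Psi$ stays within $\pi/2$ of $\arg E+\ell_--\ell_+$, where $\arg E\in(0,2\pi)$. Hence $\Psi(\infty)=\pi/2+\ell_--\ell_+$.
\end{itemize}
By \eqref{count}, $N=(\ell_+-\ell_-)/\pi$. Since $\Theta_-\le\Theta_+$ by \eqref{order}, this is the stated number.

At an imaginary zero, $\pa_\la\Delta=E'+\tau\chi'E$ and $\pa_\tau\Delta=i\om\chi'E$, where $\chi'=\chi'(\om\tau)>0$. Therefore
\[
\re\Big(-\frac{\pa_\la\Delta}{\pa_\tau\Delta}\Big)=\frac{\re(iE'/E)}{\om\chi'}=\frac{\Phi'(\om^2)}{r^2\chi'}.
\]
Unless the mode is tangent, this is positive at $\om_+$ and negative at $\om_->0$. This proves simplicity and gives the sign of $\re\la'(\tau)$.
\end{proof}

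For an active mode with $E(0)>r$, solving \eqref{criterion} gives $\cS_\sigma$ explicitly. In Cases 1--3,
\begin{equation}\label{Sdisc}
\cS_\sigma=[0,\infty)\cap\bigcup_{\ell\in\Lambda}\Big(\frac{\ell-2\pi-\phi_-}{\om_-},\ \frac{\ell-\phi_+}{\om_+}\Big).
\end{equation}
When $\om_-=0$, this means $[0,(\pi-\phi_+)/\om_+)$. The union is finite, with the single exception of a tangent mode. In Cases 4--6 with $r<0$, put $\tau_\pm=\cot(\phi_\pm/2)/\om_\pm$. Then
\begin{equation}\label{Sweak}
\cS_\sigma=\begin{cases}\varnothing,&\phi_+\ge\pi,\\ [0,\tau_+),&\phi_+<\pi,\ \phi_-\le0,\\ [0,\tau_+)\cup(\tau_-,\infty),&\phi_->0.\end{cases}
\end{equation}
For the symmetric mode of Case 5, put $\tau_\pm=-\tan(\phi_\pm/2)/\om_\pm$, except that $\tau_+=\infty$ if $\phi_+\le\pi$. Then
\begin{equation}\label{S5}
\cS_s=[0,\infty)\cap(\tau_-,\tau_+).
\end{equation}

\begin{theorem}\label{first}
In the setting of Theorem \ref{main}, suppose that the steady state is stable at $\tau=0$. Put $\tau_\sigma=\infty$ for a passive mode and for the symmetric mode of Case 5. For every other mode, $\phi_+=\arccos\big(R(\om_+^2)/|r|\big)$, and we put
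\[
\tau_\sigma=\frac1{\om_+}\begin{cases}2\pi-\phi_+&\text{for the symmetric mode of Case 2},\\ \pi-\phi_+&\text{for the other modes of Cases 1--3},\\ \cot(\phi_+/2)&\text{in Cases 4--6}.\end{cases}
\]
Then $\tau_H=\min\{\tau_s,\tau_a\}$ is the first delay at which stability fails. In particular, the steady state is stable for all delays if and only if $\tau_H=\infty$.

Suppose that $\tau_H<\infty$, that no mode attaining it is tangent, and that $\ep>0$. Then the crossing at $\tau_H$ is transversal and to the right. In-phase breathers bifurcate if $\tau_s\le\tau_a$, and anti-phase breathers bifurcate if $\tau_a<\tau_s$.
\end{theorem}
\begin{proof}
For an active mode, stability at $\tau=0$ means $[\phi_-,\phi_+]\cap\Lambda=\varnothing$. If $r<0$, this gives $\phi_+<\pi$. If $r>0$, it gives $\phi_->0$, and then $\phi_+<\pi$ by \eqref{order}. Stability is first lost when $\Theta_+$ reaches $\pi$ or $2\pi$, respectively. In Case 5 it never reaches $2\pi$, since $\chi<\pi$. At the first loss, a non-tangent mode has $\Theta_-\notin\Lambda$, so its only critical pair is $\pm i\om_+$. Now apply Theorem \ref{hopf}. If $\tau_s=\tau_a$, apply it in the invariant subspace $(u_1,v_1)=(u_2,v_2)$.
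\end{proof}

For comparison with \cite{WY3}, we restate this in terms of the limit problem. For $\ep=0$ put
\[
F(s)=(X-\rho)^2+s(\alpha-Y)^2,\qquad\cM_\sigma=\min_{s\ge0}(\Phi-r^2)=\min_{s\ge0}\big\{F-2c(X-\rho)+c^2-r^2\big\}.
\]
For the symmetric modes of Cases 1, 4 and 5, set $\cM_s=+\infty$ instead.

\begin{corollary}\label{sharp}
Let $\alpha\ge\alpha_0$. In each of Cases 1--6 the following hold for small $\ep$.
\begin{enumerate}
\item {\rm(Turing instability)} If $k_1<\xi(k_2)$, the steady state is unstable for all $\tau\ge0$.
\item {\rm(Delay-independent stability)} If $k_1>\xi(k_2)$ and $\cM_s,\cM_a>0$, it is stable for all $\tau\ge0$.
\item {\rm(Hopf bifurcation)} If $k_1>\xi(k_2)$, and $\cM_s,\cM_a$ are nonzero and not both positive, then a primary Hopf bifurcation occurs as in Theorem \ref{first}. The critical delay converges to its value at $\ep=0$.
\end{enumerate}
\end{corollary}
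\begin{proof}
At $\ep=0$, the number $E(0)-r$ equals $\eta$ for $\sigma=s$ and $2(k_1-\xi(k_2))$ for $\sigma=a$. Also $\beta>0$ for $s>0$. So the delay-free state is stable when $k_1>\xi(k_2)$. The strict signs of $E(0)-r$ and $\min\Phi-r^2$ persist for small $\ep$. Apply Theorems \ref{main} and \ref{first}.
\end{proof}

\begin{remark}
Except for the asymmetric modes of Cases 5 and 6, the inequality $\cM_\sigma<0$ in Case $j$ reads $k_1>\cK_1^{j,\sigma}$, where
\[
\cK_1^{1,a}=\tfrac12\inf\sqrt F,\qquad\cK_1^{2,\sigma}=\inf_{X<\rho}\frac F{2(\rho-X)},\qquad\cK_1^{6,s}=2\cK_1^{3,s}=\inf_{X>\rho}\frac F{X-\rho},
\]
and $\cK_1^{3,a}=\cK_1^{4,a}=\cK_1^{2,a}$. These are the lower thresholds of \cite{WY3}. They are therefore the exact boundaries of the Hopf regions, and the additional thresholds used there to obtain transversality are not needed. In Cases 5 and 6 the exact condition is $\min\{F+3k_1(X-\rho)+2k_1^2\}<0$. At $s=0$ this expression equals $2(k_1-\xi)(k_1-2\xi)$, so the condition holds on the whole strip $\xi(k_2)<k_1<2\xi(k_2)$.
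\end{remark}

We record the limit $k_1\to\infty$, at $\ep=0$ and fixed $\alpha,k_2$; compare \cite[Corollary 3.9]{WY3}. If $c=-|r|<0$, then $\Phi-r^2=F-2|r|(\rho-X)$ and $R/|r|\to1$. Since $F\sim\alpha^2s$ and $X\to0$ as $s\to\infty$,
\begin{equation}\label{large}
\om_+\sim\frac{\sqrt{2\rho|r|}}\alpha,\qquad\om_-\to\inf\{\om\ge0:X(\om^2)<\rho\},\qquad\phi_\pm\to0.
\end{equation}

\subsection{Direction of bifurcation and stability of the breathers}
At an imaginary zero $i\om$ of $\Delta_\sigma$, with $\ep=0$, define
\begin{equation}\label{CL}
\cC=m_s(2i\om\tau)-3m_\sigma(i\om\tau)-\overline{m_\sigma(i\om\tau)},\qquad\cL=\re\big(\cC\,\overline{\pa_\la\Delta_\sigma(i\om,\tau)}\big).
\end{equation}

\begin{theorem}\label{direction}
Let $\alpha,k_1,k_2>0$. Suppose that for $\ep=0$ and $\tau=\tau^*>0$ the two modes together have exactly one pair of zeros in $\re\la\ge0$. Suppose that this pair is $\pm i\om\ne0$ and belongs to a non-tangent active mode $\sigma$. Then Theorem \ref{hopf} applies for small $\ep$ at a delay $\tau^\ep\to\tau^*$. If $\delta$ is normalized so that the layer is displaced by $2\ep\delta\cos\om^\ep t$ to first order, then
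\begin{equation}\label{lyap}
\lim_{\ep\to0}\tau_2\re\la'(\tau^\ep)=-\frac{k_1}2\,\frac{\|\tilde u''\|_{L^2}^2}{\|\tilde u'\|_{L^2}^2}\,\frac{\cL}{|\pa_\la\Delta_\sigma(i\om,\tau^*)|^2}.
\end{equation}
Thus, for small $\ep$, the bifurcation is supercritical if $\cL<0$ and subcritical if $\cL>0$.
\end{theorem}

The proof is in the Appendix. The coupling in \eqref{sys} is linear, but it acts nonlinearly on layer displacements of size $\ep$. This effect dominates the other nonlinearities, which is why no higher derivatives of $f$ and $g$ appear in \eqref{CL}.

\begin{corollary}\label{signs}
Let $\alpha\ge\alpha_0$ and $k_1>\xi(k_2)$. Evaluate $\cL$ at the first critical point $(\om_+,\tau_\sigma)$ of a mode with $\cM_\sigma<0$.
\begin{enumerate}
\item If $\sigma=s$, then $\cL<0$.
\item If $\sigma=a$ and $k_1$ is large, then $\cL<0$ in Cases 1 and 2, and $\cL>0$ in Case 4.
\item Fix $k_1>\rho/2$, with $k_1<\rho$ in Cases 5 and 6. If $\sigma=a$ and $k_2$ is large, then $\cL<0$ in Cases 1 and 2, and $\cL>0$ in Cases 3--6.
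\end{enumerate}
Theorem \ref{direction} applies whenever $\tau_\sigma$ is strictly less than the critical delay of the other mode.
\end{corollary}
\begin{proof}
Write $t=\om\tau$, and let $\propto$ denote equality up to a positive factor. We have
\[
D'(i\om)=\beta+2sQ+2i\om P.
\]
Since $\beta$ is concave and $\beta(0)\ge0$, we also have $0<sQ\le\beta$.

\emph{Discrete delay.} Here $\pa_\la\Delta=D'+r\tau e^{-it}$ and $|r|\tau=\beta t/|\sin t|$. Consider either mode of Case 2, or the symmetric mode of Case 3. Expanding \eqref{CL} gives $\cC=-|m_\sigma|^2m_\sigma\propto-D(i\om)$. In these modes $re^{-it}=D-c$ and $|D|^2=2c(X-\rho)$, with $|c|=k_1$. Hence
\begin{equation}\label{Ldisc}
-\cL\propto(X-\rho)(\beta+2sQ)+2s\beta P+k_1\tau|X-\rho|.
\end{equation}
This is positive if $X>\rho$, which holds for the symmetric mode of Case 3. It is also positive if $t\ge3|\sin t|$, because then $k_1\tau\ge3\beta\ge\beta+2sQ$. That covers the symmetric mode of Case 2, where $t>\pi$. By \eqref{large} it covers the asymmetric mode of Case 2 for large $k_1$, where $t\to\pi$.

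In Case 1, $\cC=8\cos t-4i\sin t$. As $k_1\to\infty$ we have $\om\to\infty$, $t\to\pi/2$ and $\pa_\la\Delta\to\alpha(1+i\pi/2)$. So $\cL\to-2\pi\alpha$.

\emph{Distributed delay.} The relevant modes have $r<0$. The imaginary part of $\Delta=0$ gives $\beta=2|r|\tau/(1+t^2)$. Therefore
\begin{equation}\label{Dweak}
\pa_\la\Delta=2sQ+2i\om P+\frac{2\beta t(t+i)}{1+t^2},
\end{equation}
which lies in the open first quadrant. For the symmetric mode of Case 6,
\[
\cC=-\frac{6t^3(2t+i)}{(1+t^2)(1+4t^2)},
\]
so $\cL<0$. In Case 4, $\cC\propto2-it$, and \eqref{Dweak} gives
\begin{equation}\label{L4}
\cL\propto4k_1Q+\tau(\beta^2-2k_1P).
\end{equation}
As $k_1\to\infty$ we have $\beta\to\alpha$, and $k_1P\le k_1X/s\to0$ by \eqref{large}. So $\cL>0$. Parts 1 and 2 are proved.

\emph{Large $k_2$.} Now $E\to\alpha\la-\rho-c$, and $|\rho+c|<|r|$ by assumption. So $\om$ and $\tau$ have positive finite limits, and it suffices to find the sign of $\cL$ in the limit.

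For discrete delay, $t\in(0,\pi)$ and $\pa_\la\Delta\propto t^{-1}\sin t-\cos t+i\sin t$. In Case 1,
\[
\cL\propto2t^{-1}\sin t\cos t-1-\cos^2t<0.
\]
In Case 2, \eqref{Ldisc} gives $\cL\propto\alpha-k_1\tau<0$. In Case 3, $\cC=2(1+\cos t)(3-\cos t)-2i(1-\cos t)\sin t$, so
\[
\cL\propto(3-\cos t)\,t^{-1}\sin t-(1+\cos t).
\]
This is positive because $\tan(t/2)>t/2$.

For distributed delay, \eqref{Dweak} gives $\cL\propto t\re\cC+\im\cC$. Put $\theta_n=\theta(int)$. On $1,\theta_1,\bar\theta_1,\theta_2$ this real-linear functional takes the values $t$, $0$, $2t/(1+t^2)$, $-t/(1+4t^2)$. In Cases 4, 5 and 6, $\cC$ equals
\[
6\theta_1+2\bar\theta_1,\qquad3+3\theta_1+\bar\theta_1+\theta_2,\qquad5+3\theta_1+\bar\theta_1-\theta_2,
\]
respectively. In each case $\cL>0$.
\end{proof}

\subsection{Stability windows, Hopf--Hopf points and stabilization}
Put $\alpha_1=\alpha_0+\sqrt{2\eta P_0(0)}$.

\begin{theorem}\label{windows}
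Let $\alpha\ge\alpha_0$.
\begin{enumerate}
\item {\rm(Windows in Case 1)} If $\alpha<\alpha_1$, then for every $n$ there are $k_1,k_2$ such that $\cS$ has at least $n$ components for small $\ep$. If $\alpha\ge\alpha_1$, then for all $k_1,k_2$ and small $\ep$, the set $\cS$ is empty or an interval.
\item {\rm(Primary Hopf--Hopf points)} In each situation below and for every small $\ep$, there is $k_1$ such that the delay-free state is stable and $\tau_s=\tau_a<\infty$, with both crossings transversal.
\begin{enumerate}
\item Case 3, with $\alpha\ge\alpha_1$ and $0<\xi(k_2)<\eta/2$.
\item Case 6, with $\alpha\ge\alpha_1$ and $\eta/2<\xi(k_2)<\eta$. Such $k_2$ exist when $G(0)<2\rho$.
\item Case 2, with $k_2$ slightly above $k_2^*$, provided that
\begin{equation}\label{HH2}
\cK_1^{2,s}<k^\sharp:=\frac{(\alpha-Y_{k_2^*}(0))^2}{2P_{k_2^*}(0)}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}
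\begin{proof}
We work at $\ep=0$, where $\Phi'(0)=\beta(0)^2-2P(0)E(0)$.

1. If $\alpha\ge\alpha_1$, the asymmetric mode has $\Phi'(0)>0$. So $\om_*=0$ for small $\ep$, and $\om_-=0$ if the mode is active. If $\alpha<\alpha_1$, then $\Phi'(0)<0$ for small $k_2$, so $\om_*>0$. As $k_1\downarrow\frac12F(\om_*^2)^{1/2}$, both $\om_\pm$ tend to $\om_*$, and $\phi_\pm$ have a common limit in $(0,\pi)$. Hence the intervals in \eqref{Sdisc} with $\ell=\pi,3\pi,\dots,(2n-1)\pi$ become nonempty. They are disjoint, and they persist for small $\ep$.

2. We use the following observation. Suppose that modes with $r<0$ and $\cM_\sigma<0$ approach a mode with $E(0)=|r|$ and $\Phi'(0)\ge0$. The limit mode has $\Phi>r^2$ for $s>0$. So $\om_+\to0$ and $\phi_+\to0$, and $\tau_\sigma\to\infty$. When $\alpha\ge\alpha_1$, the condition $\Phi'(0)\ge0$ follows from $E(0)\le\eta$.

(a) We have $|E(0)|<|r|$ for the symmetric mode when $k_1>\eta/2$, and for the asymmetric mode when $k_1\ge\eta/2$. As $k_1\downarrow\eta/2$, the observation gives $\tau_s\to\infty$, while $\tau_a$ stays bounded. As $k_1\to\infty$, the symmetric mode has $\om_+\to\om_0$, $\cos\phi_+\to-1$ and $\sin\phi_+=O(1/k_1)$. So $\tau_s=O(1/k_1)$, while $\tau_a$ is of order $k_1^{-1/2}$ by \eqref{large}.

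(b) Both modes have $|E(0)|<|r|$ for $\eta<k_1<2\xi(k_2)$. At the left end of this interval $\tau_s\to\infty$ and $\tau_a$ is bounded. At the right end $\tau_a\to\infty$ and $\tau_s$ is bounded.

(c) Fix $k'\in(\cK_1^{2,s},k^\sharp)$. At $k_1=k'$, the observation gives $\tau_a\to\infty$ as $k_2\downarrow k_2^*$, while $\tau_s$ is finite and independent of $k_2$. Fix $k_2$ with $0<\xi(k_2)<k'$ and $\tau_a>\tau_s$. Both modes have $\cM_\sigma<0$ for $k_1\ge k'$, and $\tau_s/\tau_a\to2$ as $k_1\to\infty$ by \eqref{large}.

In each situation we have found a compact interval of $k_1>\xi(k_2)$ on which $\cM_s,\cM_a<0$, and at whose ends $\tau_s-\tau_a$ has opposite signs. These facts persist for small $\ep$. The intermediate value theorem completes the proof.
\end{proof}

\begin{theorem}\label{death}
Let $0<\alpha<\alpha_c$, so that the uncoupled layer is unstable. The following hold for small $\ep$, chosen after the other parameters.
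\begin{enumerate}
\item In Cases 1, 4 and 6, $\cS=\varnothing$ for all $k_1,k_2$.
\item For every $k_2$ and all large $k_1$, we have $\cS=(\tau',\tau'')$ in Case 2 and $\cS=(\tau',\infty)$ in Case 5, where
\[
\lim_{k_1\to\infty}\lim_{\ep\to0}k_1\tau'=\alpha_c-\alpha,\qquad\lim_{k_1\to\infty}\lim_{\ep\to0}\sqrt{k_1}\,\tau''=\frac{\pi\alpha}{\sqrt{2\rho}}.
\]
\item In Case 3, $\cS\ne\varnothing$ for suitable $k_1,k_2$ if $\alpha$ is close to $\alpha_c$. If $\alpha<\sup_{\la>0}(\rho-G(\la))/\la$, then $\cS=\varnothing$ for all $k_1,k_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We work at $\ep=0$. For the symmetric mode, $\beta$ vanishes at some $s_1>\om_0^2$, where $X<\rho$. So this mode has two unstable zeros at $\tau=0$, and they persist for small $\ep$.

1. In Cases 1 and 4 this mode does not depend on $\tau$. In Case 6, Theorem \ref{main} and \eqref{Sweak} show that $\cS_s$ is empty unless it contains $0$.

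2. For the symmetric mode, \eqref{large} gives $\om_-\to\om_0$ and $|r|\phi_-\to-\om_0(\alpha_c-\alpha)$.

In Case 5, \eqref{S5} then gives $\cS_s=(\tau',\infty)$ with the stated limit. For $k_1>\rho$ the asymmetric mode has $R\ge\frac32k_1-\rho>|r|$. It is therefore passive and stable.

In Case 2, $\om_-$ stays bounded while $\om_+\to\infty$. So only the least positive $\ell$ contributes to \eqref{Sdisc}. We get $\cS_s=(-\phi_-/\om_-,(2\pi-\phi_+)/\om_+)$ and $\cS_a=[0,(\pi-\phi_+)/\om_+)$, each with the data of its own mode. The claim follows from \eqref{large} and the convergence of $\om_\pm,\phi_\pm$ as $\ep\to0$.

3. Take $\alpha=\alpha_c$ and $k_2=0$. The only imaginary zeros of $D$ are $\pm i\om_0$. There are no zeros with $\re\la>0$, since there are none for $\alpha>\alpha_c$. The number $D'=D'(i\om_0)$ is not real. Choose $\tau$ with $e^{-i\om_0\tau}=D'/|D'|$. For small $k_1$, the zero of mode $\sigma$ moves by $k_1m_\sigma/D'+O(k_1^2)$, and
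\[
\re(m_\sigma/D')=\pm\re(1/D')-1/|D'|<0.
\]
So both modes are stable. This persists for slightly smaller $\alpha$, small $k_2>0$ and small $\ep$.

Under the last hypothesis, $D(\la)<0$ for some $\la>0$ when $K=0$. Since $\Delta_s(\la,\tau)\le D(\la)$, there is a positive eigenvalue for every $\tau$.
\end{proof}

\section{Application to the FitzHugh--Nagumo system}
Take $f=u-u^3-v$ and $g=u-8v$, as in \cite[Section 4]{WY3}. Then $v^*=0$, $x^*=1/2$ and $\tilde u=\tanh(y/\sqrt2)$. The ratio of squared norms in \eqref{lyap} is $2/5$. Since $7/8<(u^\star)^2\le1$, the potential $V=8+(3(u^\star)^2-1)^{-1}$ lies in $[8.5,8.62]$.

Let $\mathcal G_N$ and $\mathcal G_D$ be the values at $(x^*,x^*)$ of the Neumann and Dirichlet Green functions of $-d\pa_x^2+V$. Then $G(0)=c_1c_2\mathcal G_N$. The function $v_x^\star$ solves the Dirichlet problem with source $(c_2/\kappa)\delta_{x^*}$. So Lemma \ref{known} gives $\rho=c_1c_2\mathcal G_D$.

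\subsection{Hopf--Hopf points}
Case 3 needs no condition on the kinetics. For Case 6, take the value $d=1$ used in \cite{WY3}. Comparison with constant potentials gives
\[
\frac{G(0)}\rho\le\sqrt{\frac{8.62}{8.5}}\,\coth^2\frac{\sqrt{8.5}}2<2,
\]
as required in Theorem \ref{windows}.

For Case 2, let $d\to\infty$. The $\psi_n$ are uniformly bounded and converge to the Neumann cosines, and $0\le\gamma_n-dn^2\pi^2\le8.62$. Hence
\[
b_0\to c_1c_2,\qquad d\rho\to\frac{c_1c_2}4,\qquad d\sum_{n\ge1}\frac{b_n}{\gamma_n}\to\frac{c_1c_2}{12}.
\]
Fix $d$ so large that $\sum_{n\ge1}b_n/\gamma_n\le\rho/2$ and $16\gamma_0\rho<b_0$. At $s=4b_0\gamma_0/\rho$ we have $X_0(s)\le3\rho/4$. The identity $G(2k_2^*)=\rho$ gives $\gamma_0+2k_2^*\ge b_0/\rho$, and so $P_{k_2^*}(0)\le\rho^3/b_0^2$. Therefore
\[
\cK_1^{2,s}\le2\rho+\frac{8\alpha^2b_0\gamma_0}{\rho^2},\qquad k^\sharp\ge\frac{(\alpha-\alpha_0)^2b_0^2}{2\rho^3},
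\]
and \eqref{HH2} holds for large $\alpha$. Thus primary Hopf--Hopf points occur in each of Cases 2, 3 and 6. By Theorem \ref{first} they cannot occur in the other cases.

\subsection{A numerical illustration of subcriticality}
This paragraph uses approximate values and is not part of any proof. Take $d=1$, $\alpha=0.065$ and $(k_1,k_2)=(0.6,2)$ in Case 4. We use \cite[Table 1]{WY3} for $n\le4$ and the cosine approximation for higher modes. At $s=60$,
\[
\rho-X\approx0.114,\qquad\beta\approx0.042,\qquad P\approx1.2\times10^{-3}.
\]
Then $F<2k_1(\rho-X)$, so $\om_+^2>60$. Also $\beta^2>2k_1P$, and this inequality persists for larger $s$. By \eqref{L4}, these values give $\cL>0$, that is, a subcritical bifurcation for small $\ep$. The simulation in \cite{WY3}, at $\ep=0.05$ and a delay beyond the threshold, was read there as suggesting supercriticality. Our asymptotic result does not decide that particular value of $\ep$.

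\section{Concluding remarks}
Theorem \ref{main} settles the linear stability problem for \eqref{sys} with thin layers in all six configurations. Theorem \ref{direction} determines the stability of the bifurcating breathers whenever $\cL\ne0$. We close with three comments.
\begin{enumerate}
\item The two delay types lead to the same linear theory because both symbols move on circles. This explains the common threshold of Cases 2, 3 and 4 noticed in \cite{WY3}. The nonlinear theories differ: for strong coupling, Cases 1 and 4 bifurcate in opposite directions.
\item In Cases 2, 3 and 6 the placement of the delay does not by itself select the mode. The proof of Theorem \ref{windows} shows that either mode can come first when both can be destabilized. The choice is made by comparing the two explicit delays in Theorem \ref{first}.
\item We have not described the nonlinear dynamics at tangent modes, at zeros of $\cL$, or near the Hopf--Hopf points. Gamma kernels of higher order, whose symbols do not move on circles, and delays in the inhibitor coupling also remain open.
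\end{enumerate}

\section{Appendix: proof of Theorem \ref{direction}}
For functions of $x$, the notation $h=O(\ep^n)$ will mean that $\|(\ep\pa_x)^lh\|_\infty\le C_l\ep^n$ for every $l\ge0$. For trigonometric polynomials in $t$ it refers to the coefficients. The steady state equations give $u^\ep,v^\ep,v_x^\ep,v_{xx}^\ep=O(1)$. Fix $\varsigma\in C_c^\infty(0,1)$ with $\varsigma=1$ near $x^*$, and put $\sD=\ep\varsigma\pa_x$.

\begin{lemma}\label{est}
\begin{enumerate}
\item We have $\ep e_0=O(1)$ and $\|e_0\|_1\le C$. For bounded $\mu$, the operator $\cR(\mu)$ is uniformly bounded on $L^\infty$ and preserves the class $O(1)$.
\item We have $\varsigma u_x^\ep=\varpi_\ep e_0+O(1)$, where the remainder is orthogonal to $e_0$ and $\varpi_\ep\to1/\kappa$.
\item We have $\|\sD^lu^\ep\|_2\le C\sqrt\ep$ for $l=1,2,3$. Moreover $\langle e_0,\sD^2u^\ep\rangle\to0$ and $\langle e_0,\sD^3u^\ep\rangle\to-\kappa\|\tilde u''\|_{L^2}^2$.
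\end{enumerate}
\end{lemma}
\begin{proof}
1. The scaled Sobolev inequality reads
\begin{equation}\label{sob}
\|h\|_\infty\le C\ep^{-1/2}\big(\|h\|_2+\|\cB h\|_2\big).
\end{equation}
It bounds $\ep e_0$, and the eigenvalue equation bounds its scaled derivatives. The function $q=(f_u^\ep+c_0)_+$ is bounded and is supported in an interval of length $2C_0\ep$. Integrating $\cB e_0=\ep\rho_\ep e_0$ gives $\int f_u^\ep e_0\ge0$. Hence $c_0\int e_0\le\int qe_0\le C$. In particular, the projection onto $e_0^\perp$ is bounded on $L^\infty$ and preserves $O(1)$.

Let $\cB w=h$, with $w\perp e_0$ and $\|h\|_\infty\le1$. By the maximum principle, $w'=(\cB-q)^{-1}h$ satisfies $\|w'\|_\infty\le1/c_0$. Then $\cB(w-w')=-qw'$ has $L^2$ norm at most $C\sqrt\ep$, and $|\langle w-w',\varphi_0^\ep\rangle|\le C\sqrt\ep$. The spectral gap gives $\|w-w'\|_2\le C\sqrt\ep$, and \eqref{sob} gives $\|w\|_\infty\le C$. A Neumann series extends the bound to $\cR(\mu)$. The scaled derivatives are bounded by interpolation and by differentiating the equation.

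2. We have $\cB(\varsigma u_x^\ep)=-\varsigma f_v^\ep v_x^\ep+\ep^2(2\varsigma'u_{xx}^\ep+\varsigma''u_x^\ep)=O(1)$. Part 1 gives the decomposition. Multiply it by $\ep$ and evaluate at $x_\ep$ to find the limit of $\varpi_\ep$.

3. By part 2, both $\sD u^\ep$ and $\cB\sD u^\ep$ have $L^2$ norm at most $C\sqrt\ep$. This gives the three bounds. In the variable $y=(x-x_\ep)/\ep$, it follows that $\sD^lu^\ep\to\tilde u^{(l)}$ weakly in $L^2(\mathbb R)$. Also $\ep e_0\to\kappa\tilde u'$ strongly, since the convergence is locally uniform and both functions have norm $1$. Thus $\langle e_0,\sD^lu^\ep\rangle\to\kappa\int\tilde u'\tilde u^{(l)}$. Integrate by parts.
\end{proof}

\begin{lemma}\label{forced}
Let $(\mu,\zeta)$ converge as $\ep\to0$, with $\re\zeta\ge0$. Let $(w,z)$ solve \eqref{lin} with $N_1=O(1)$ and $N_2=\varsigma\pa_xB_1+B_0$, where $B_0,B_1=O(1)$. If $A$ is bounded, then $w-Ae_0$, $z$ and $z_x$ are $O(1)$. If $\mu-\rho+G(\zeta)$ has a nonzero limit, then $A$ is bounded.
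\end{lemma}
\begin{proof}
The term $N_2$ is bounded in $H^{-1}$, and $\langle e_0,N_1\rangle$ is bounded. So the last assertion follows from \eqref{schur}. If $A$ is bounded, then \eqref{elim} bounds $z$ in $H^1$ and $w-Ae_0$ in $L^\infty$. Hence $w$ is bounded in $L^1$, and integrating the second equation of \eqref{lin} bounds $z_x$ in $L^\infty$. The equations express $\ep z_{xx}$ and $\ep^2(w-Ae_0)_{xx}$ through bounded quantities. Applying $\ep\pa_x$ repeatedly gives the remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direction}]
By Theorem \ref{main}, the limiting pair is simple and crosses transversally. Proposition \ref{reduce} and the implicit function theorem give a Hopf point $(\om^\ep,\tau^\ep)\to(\om,\tau^*)$, with no other eigenvalue in $\re\la\ge0$. For each fixed $\ep$ we expand the branch of Theorem \ref{hopf} in $\delta$. We then let $\ep\to0$ in the Taylor coefficients.

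\medskip\noindent\textbf{Step 1 (Reduction to one medium).}
Rescale time so that the period is $2\pi$, and write $(u,v)=(u_1,v_1)$. Then $(u_2,v_2)(t)=(u,v)(t-t_\sigma)$, where $t_s=0$ and $t_a=\pi$. Thus
\[
L_1[u_2]-L_2[u_1]=\int u(t-t')\,d\mathfrak m(t'),
\]
where $\mathfrak m$ is a real measure of mass zero and total variation at most $2$. Its Fourier coefficient $\int e^{-int'}d\mathfrak m$ equals $m_\sigma(in\om\tau)$ for odd $n$ and $m_s(in\om\tau)$ for even $n$.

\medskip\noindent\textbf{Step 2 (Coordinates that follow the layer).}
Let $\sS_\nu$ be composition with the time-$\nu$ flow of the vector field $\sD$. These operators form a group with generator $\sD$, and they preserve the boundary conditions. Since $\langle e_0,\sD u^\ep\rangle=\varpi_\ep\ne0$, the implicit function theorem gives a scalar function $\nu(t)$ such that
\[
\hat u:=\sS_{\nu(t)}u=u^\ep+\ep\hat w,\qquad\hat w\perp e_0.
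\]
The displacement of the layer is $\ep\nu$. Put $v=v^\ep+\ep z$ and $w=\hat w-\nu\varsigma u_x^\ep$. Then $\ep w$ is the linear part of $u-u^\ep$, and its coefficient in \eqref{elim} is $A=-\varpi_\ep\nu$.

Applying $\sS_\nu$ to the activator equation gives
\begin{equation}\label{E1}
\ep^{-1}\big\{\ep^2\sS_\nu\pa_x^2\sS_{-\nu}\hat u+f(\hat u,\sS_\nu v)\big\}-\alpha\om(\hat u_t-\nu_t\sD\hat u)+k_1\int\sS_{\nu(t)-\nu(t-t')}\hat u(t-t')\,d\mathfrak m=0.
\end{equation}
In the inhibitor equation, divided by $\ep$, the reaction term is $\ep^{-1}\sS_{-\nu}g(\hat u,\sS_\nu v)$. Separating the terms that are linear in $(\nu,\hat w,z)$, we obtain
\begin{equation}\label{full}
\begin{aligned}
\cB w+f_v^\ep z-\ep\Big(\alpha\om w_t-k_1\int w(t-t')\,d\mathfrak m\Big)&=N_1,\\
dz_{xx}+g_u^\ep w+g_v^\ep z-\om z_t+k_2\big(z(t-t_\sigma)-z\big)&=N_2.
\end{aligned}
\end{equation}
On each Fourier harmonic, the left side has the form \eqref{lin}.

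\medskip\noindent\textbf{Step 3 (The nonlinear terms).}
Let $n=2$ or $3$. Suppose that the coefficients of $\delta,\dots,\delta^{n-1}$ in $\nu,\hat w,z,z_x$ are $O(1)$ trigonometric polynomials of degree at most $2$. We claim that, for the coefficient of $\delta^n$,
\begin{equation}\label{NN}
\begin{aligned}
N_1&=-k_1\sum_{l=2}^3\frac{\sD^lu^\ep}{l!}\int\big(\nu(t)-\nu(t-t')\big)^l\,d\mathfrak m+O(\ep),\\
N_2&=-\varsigma\pa_x\Big\{\sum_{l=2}^3\frac{(-\nu)^l}{l!}\sD^{l-1}g(U^\ep)+O(\ep)\Big\}+O(\ep).
\end{aligned}
\end{equation}
The quantities $\om$ and $\tau$ vary by $O(\delta^2)$, so they can be frozen in these terms. All estimates below refer to Taylor coefficients.

The coefficient of $\nu^l$ in $\ep^2\sS_\nu\pa_x^2\sS_{-\nu}$ is an $l$-fold commutator with $\sD$. It equals $\ep^l$ times a second order operator in $\ep\pa_x$ with bounded smooth coefficients. So the diffusion term in \eqref{E1} has nonlinear part $O(\ep)$. The nonlinear part of $\nu_t\sD\hat u$ is $\ep\nu_t\sD\hat w=O(\ep)$.

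Next, $\sD^2v^\ep=O(\ep^2)$ and $\sD z=O(\ep)$. Hence $\sS_\nu v=v^\ep+\ep(z+\nu\varsigma v_x^\ep)+O(\ep^2)$, where the last term is nonlinear. Each of $f(\hat u,\sS_\nu v)$ and $g(\hat u,\sS_\nu v)$ is therefore the sum of its value at $U^\ep$, a linear term of size $O(\ep)$, and a nonlinear term of size $O(\ep^2)$. Expanding the coupling integral now gives the formula for $N_1$. Expanding $\sS_{-\nu}$ and using $\ep^{-1}\sD=\varsigma\pa_x$ gives the formula for $N_2$.

The terms \eqref{NN} have the form required in Lemma \ref{forced}. By Lemma \ref{est}, they also satisfy $N_1\to0$ in $L^2$ and $N_2\to0$ in $H^{-1}$.

\medskip\noindent\textbf{Step 4 (Orders one and two).}
The critical eigenfunction has $A\ne0$. So we may choose the phase and the parameter so that the first Fourier coefficient of $\nu$ is exactly $\delta$. At order $\delta$, the function $\nu$ is $e^{it}+e^{-it}$. The first harmonic $(w_1,z_1)$ is the eigenfunction with $A_1=-\varpi_\ep$, and $z_1=A_1T^{-1}e_2$. Lemmas \ref{est} and \ref{forced} give the hypothesis of Step 3 for $n=2$.

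At order $\delta^2$, the forcing contains only the harmonics $0$ and $\pm2$. The harmonics $\pm1$ of the solution vanish by our normalization. The higher harmonics vanish because there are no other imaginary eigenvalues. In the limit problem $\Delta_s(0,\tau^*)=\eta\ne0$ and $\Delta_s(\pm2i\om,\tau^*)\ne0$. So Lemmas \ref{est} and \ref{forced} give the hypothesis of Step 3 for $n=3$.

\medskip\noindent\textbf{Step 5 (Order three).}
Let $\mu_2$ be the coefficient of $\delta^2$ in $i\alpha\om-k_1m_\sigma(i\om\tau)$ along the branch. The first harmonic of \eqref{full} at order $\delta^3$ is the system \eqref{lin} with forcing
\[
\big(N_1^{(3)}+\ep\mu_2w_1,\ N_2^{(3)}+i\om_2z_1\big),
\]
where $N_1^{(3)},N_2^{(3)}$ are the corresponding coefficients in \eqref{NN}. The bracket in \eqref{schur} vanishes, so its right side vanishes too. We have $\langle e_0,\ep w_1\rangle=A_1$, $\cR(\ep w_1)=O(\ep)$ and $\langle e_1,T^{-2}e_2\rangle\to-G'(i\om+2K)$. Therefore
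\begin{equation}\label{solv}
A_1\big[\mu_2(1+o(1))+i\om_2\big(G'(i\om+2K)+o(1)\big)\big]=-\langle e_0,N_1^{(3)}\rangle+o(1).
\end{equation}

By Lemma \ref{est}, the term $l=2$ of \eqref{NN} contributes $o(1)$ to the right side. For $l=3$, the first harmonic of the integral at order $\delta^3$ is
\[
3\int|1-e^{-it'}|^2(1-e^{-it'})\,d\mathfrak m=3\int\big(e^{-2it'}-3e^{-it'}+3-e^{it'}\big)\,d\mathfrak m\longrightarrow3\cC.
\]
Hence $\langle e_0,N_1^{(3)}\rangle\to\frac12k_1\kappa\|\tilde u''\|_{L^2}^2\,\cC$. Since $A_1\to-1/\kappa$, equation \eqref{solv} is a real linear system for $(\om_2,\tau_2)$ whose coefficients converge to those of
\[
i\om_2\,\pa_\la\Delta_\sigma+\tau_2\,\pa_\tau\Delta_\sigma=\tfrac12k_1\kappa^2\|\tilde u''\|_{L^2}^2\,\cC.
\]
This limit system is nonsingular, because $\re(\pa_\tau\Delta_\sigma/\pa_\la\Delta_\sigma)=-\re\la'(\tau^*)\ne0$. So $(\om_2,\tau_2)$ converges to its solution. Dividing by $\pa_\la\Delta_\sigma$ and taking real parts gives \eqref{lyap}.
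\end{proof}

\end{document}
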